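\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Ordered configuration spaces of a punctured elliptic curve]{Hodge numbers of ordered configuration spaces of a punctured elliptic curve from its zeta function}
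\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex elliptic curve with one point removed. Cheong and Huang proved that the $i$-th cohomology group of the unordered configuration space of $X$ is pure of weight $w(i)=\lfloor 3i/2\rfloor$, and deduced its Hodge numbers from the zeta function of $X$. We treat the ordered configuration space $F(X,n)$, where purity fails. For all $i$ and $n$, we give a closed formula for the $S_n$-character of every Hodge component of $H^i(F(X,n))$ of weight less than $w(i)$, and of every component of type $(r,s)$ with $r\ge 2s-1$. Both ranges are sharp for this formula. We also compute the Hodge numbers of $H^i(F(X,m+l)/S_m)$ in all weights at most $2i-l-4$. For $l=0$, the same computation covers all weights and recovers the theorems of Cheong and Huang.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}
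The zeta function of a curve over a finite field records its number of closed points of each degree. It therefore counts the square-free divisors of any given factorization type. Take the curve to be $X=E^\times$, an elliptic curve $E$ minus a rational point, and write
\[
F(X,n)=\{(z_1,\dots,z_n)\in X^n : z_i\ne z_j \text{ for } i\neq j\},\qquad \Conf^n(X)=F(X,n)/S_n .
\]
Over $\bF_Q$ we have $|X(\bF_{Q^e})|=Q^e(1-x^e-y^e)$, where $x,y$ are the inverses of the Frobenius eigenvalues of $E$. If $\sigma\in S_n$ has $n_d$ cycles of length $d$, then the number of geometric points of $F(X,n)$ on which Frobenius acts as $\sigma$ is $Q^nP_\sigma(x,y)$, where
\[
P_\sigma(x,y):=\prod_{d\ge1}\ \prod_{\nu=0}^{n_d-1}\Big(\sum_{e\mid d}\mu(d/e)(xy)^{d-e}(1-x^e-y^e)-\nu d(xy)^d\Big).
\]

From now on we work over $\bC$, with complex coefficients, and regard $x,y$ as variables. The polynomial $P_\sigma$ is then an alternating sum, over all cohomological degrees, of traces of $\sigma$ on Hodge components. We would like to recover the individual terms of this sum. For the $S_n$-invariants this was done by Cheong and Huang \cite{CH}, who showed that $H^i(\Conf^n(X))$ is pure of weight
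\[
w(i):=\lfloor 3i/2\rfloor .
\]
The group $H^i(F(X,n))$ is not pure in general; its weights lie between $i$ and $2i$. Our first result computes the lower half of them, for all representations of $S_n$ at once. We write $H^{r,s}$ for the Hodge component $\Gr_F^r\Gr^W_{r+s}$, and square brackets for extraction of a coefficient. By Hodge symmetry we may assume $r\ge s$.

\begin{thm}\label{main1}
Let $n,i\geq 0$ and $r\ge s\ge0$. Suppose that
\[
r+s<w(i)\qquad\text{or}\qquad r\ge 2s-1 .
\]
If $r\le i\le r+s$, then for every $\sigma\in S_n$ we have
\[
\tr\big(\sigma \mid H^{r,s}H^i(F(X,n))\big)=(-1)^i\,[x^{i}y^{r+s-i}]\ \Big(1-\frac yx\Big)P_\sigma(x,y).
\]
Otherwise $H^{r,s}H^i(F(X,n))=0$.
\end{thm}

It is convenient to index degree and weight by
\[
G^{p,q}(Y):=\Gr^W_{p+2q}H^{p+q}(Y),\qquad G^{p,q}(n):=G^{p,q}(F(X,n)).
\]
The inequality $p+2q<w(p+q)$ is equivalent to $p\ge q+2$. In this range, taking $\sigma=1$ gives
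\begin{equation}\label{dimension}
\dim G^{p,q}(n)=(p+1)\sum_{e=0}^q(-1)^e\genfrac{[}{]}{0pt}{}{n}{n-q+e}\binom{n-q+e}{p+2e}\left(\binom{p+2e}{e}-\binom{p+2e}{e-1}\right),
\end{equation}
where $\genfrac{[}{]}{0pt}{}{n}{N}$ is the unsigned Stirling number of the first kind.

We deduce Theorem \ref{main1} from a vanishing theorem that takes the place of purity. Put $H=H^1(E)$ and $\bV_k=\Sym^kH$, with $\bV_{-1}=0$. The group $\SL(H)$ acts on $G^{p,q}(n)$, commuting with $S_n$. Each irreducible constituent is some $\bV_k$ with $k=p-2e$ and $e\ge0$, and carries the Hodge structure $\bV_k(-q-e)$; see Section \ref{totaro}.

\begin{thm}\label{main2}
Let $n,p,q\ge0$.
\begin{enumerate}
\item If $\bV_k$ occurs in $G^{p,q}(n)$ and $k<p$, then $k<q$.
\item If $p\ge q+2$, then $G^{p,q}(n)$ is a direct sum of copies of $\bV_p(-q)$.
\end{enumerate}
\end{thm}

Our last result reaches the higher weights when only $l$ of the points are ordered. Put $\Lambda=-\log\big(1-\frac{u}{1-z}\big)$, and define power series in $u$ by
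\begin{gather*}
\Phi=\frac{\exp\big((z^{-1}+t(1-z))\Lambda\big)}{1-tz},\\
\sum_{\nu\in\mathbb Z}\Psi_\nu\,\xi^\nu=(1+\xi z^{-1})(1+\xi^{-1}tz^2)\exp\big((\xi z^{-2}+\xi^{-1}tz)(1-z)\Lambda\big),\\
R_+=\Phi\sum_{\nu\ge0}(\Psi_\nu-tz^3\Psi_{\nu+2}),\qquad
R_-=z^{-1}\Phi\sum_{\nu\ge0}(tz^3)^\nu(\Psi_\nu-tz^3\Psi_{\nu+2}).
\end{gather*}
The coefficient of each $u^l$ in $R_\pm$ is a rational function of $z$ and $t$, which we expand as a Laurent series in $z$.

\begin{thm}\label{main3}
Let $m,l,q\ge0$. Suppose that $p\ge l+4$, or that $l=0$ and $p\ge1$. Then
\[
G^{p,q}\big(F(X,m+l)/S_m\big)\simeq \bV_p(-q)^{\oplus r_+}\oplus\bV_{p-2}(-q-1)^{\oplus r_-},
\qquad r_\pm=l!\,[u^lz^{m-2p}t^{m+l-p-q}]\,R_\pm .
\]
\end{thm}

The proof also describes the action of $S_l$ on the multiplicity spaces (Lemma \ref{generic}).

\begin{rmk}\label{recover}
For $l=0$, the relevant coefficients of $R_+$ and $R_-$ are
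\[
\frac{1+z^{-1}+tz}{1-tz}\qquad\text{and}\qquad\frac{z^{-1}+t+tz}{1-tz}.
\]
Every monomial $z^{m-2p}t^{m-p-q}$ occurring here has $p-q\in\{0,1\}$. The case $p=0$ contributes only $H^0$, as we note in Section \ref{last}. Thus Theorem \ref{main3} contains the purity theorem of \cite{CH} and gives all the Hodge numbers computed there.
\end{rmk}

\subsection{Related works and future directions}
For unordered configurations, the Hodge numbers are now known on all punctured curves, by Huang \cite{Hu} and Huang--Ramos \cite{HR}. The case of $E$ itself is due to Pagaria \cite{Pa1}. Huang and Ramos propose the ordered, equivariant case as a further problem.

For ordered configurations on $E$, Pagaria \cite{Pa2} gives the row $q=0$, the Betti numbers in degrees at most $5$, the Hodge numbers for at most $7$ points, and general lower bounds. Translation gives $F(E,n+1)\simeq E\times F(X,n)$, so Theorem \ref{main1} determines the Hodge numbers of $H^i(F(E,n+1))$ in all weights at most $w(i)-2$, for all $i$ and $n$.

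The closest precursor of Theorem \ref{main2} is due to Getzler \cite{Ge2}. He reformulated Totaro's complex as a Lie algebra homology complex, which is the form we use. He also studied the part of it spanned by products of $p$ classes $x_i$ or $y_i$ and $q$ classes $g_{ij}$ in which every index appears exactly once. Using Kostant's Laplacian, he showed that only $\bV_p$ occurs in the homology of that part when $p\ge q+2$. Theorem \ref{main2}(2) extends this to the whole complex, by a different method. Our use of Bott vanishing follows the spirit of the work on Koszul modules in \cite{AFPRW}. The $\mathfrak{sl}_2$-operator in Section \ref{proof3} plays a role similar to that of the Lefschetz operator in \cite{HR}.

We do not obtain all the Hodge numbers of $F(X,n)$. The formula of Theorem \ref{main1} is false just outside each of its two ranges (Remark \ref{sharp}). Beyond them, we compute only the pieces covered by Theorem \ref{main3}, and we do not claim that the constant $4$ there is optimal.

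\subsection{Organization of the paper}
Section \ref{implication} derives Theorem \ref{main1} from Theorem \ref{main2}. Section \ref{totaro} recalls Totaro's complex and its description by free Lie algebras. Theorems \ref{main2} and \ref{main3} are proved in Sections \ref{proof2} and \ref{proof3}.

\section{Theorem \ref{main2} implies Theorem \ref{main1}}\label{implication}

We use Getzler's formula for the equivariant Hodge--Euler characteristic of a configuration space \cite{Ge1}. For $X$, after Poincar\'e duality, it reads
\[
\sum_{i,r,s}(-1)^i\tr\big(\sigma\mid H^{r,s}H^i(F(X,n))\big)x^ry^s=P_\sigma(x,y).
\]
The Hodge polynomial of $\bV_k(-q')$, multiplied by $1-y/x$, is $x^{k+q'}y^{q'}-x^{q'-1}y^{k+q'+1}$. Hence, for $p\ge0$, the coefficient of $x^{p+q}y^q$ in $(1-y/x)P_\sigma$ detects exactly the copies of $\bV_p(-q)$. These can lie only in the groups $G^{p+2e,q-e}(n)$ with $e\ge0$, so
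\begin{equation}\label{euler}
(-1)^{p+q}[x^{p+q}y^q]\Big(1-\frac yx\Big)P_\sigma=\sum_{e\ge0}(-1)^e\tr\big(\sigma\mid \Hom_{\SL(H)}(\bV_p,G^{p+2e,q-e}(n))\big).
\end{equation}
If $p\ge q-1$, the terms with $e\ge1$ vanish by Theorem \ref{main2}(1). In that case the left side of \eqref{euler} is the character of
\[
M^{p,q}:=\Hom_{\SL(H)}(\bV_p,G^{p,q}(n)).
\]

\begin{proof}[Proof of Theorem \ref{main1} given Theorem \ref{main2}]
Put $p=2i-r-s$ and $q=r+s-i$, so that the space in question is $H^{r,s}G^{p,q}(n)$. A constituent $\bV_k$ of $G^{p,q}(n)$ contributes one dimension to it if $k\ge r-s$, and nothing otherwise. The space is therefore zero unless $q\ge0$ and $p\ge r-s$, that is, unless $r\le i\le r+s$. Assume these inequalities, which also give $q\le s$.

If $r+s<w(i)$, then $p\ge q+2$, and only $\bV_p$ occurs by Theorem \ref{main2}(2).

If $r\ge2s-1$, then $p\ge r-s\ge s-1\ge q-1$. Suppose that a constituent $\bV_k$ with $k=p-2e$ and $e\ge1$ contributes. Then $q+e=(r+s-k)/2\le s$, so $k\ge r-s\ge s-1\ge q$. This contradicts Theorem \ref{main2}(1).

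In both cases $H^{r,s}G^{p,q}(n)\simeq M^{p,q}$ and $p\ge q-1$, so \eqref{euler} gives the theorem.
\end{proof}

Formula \eqref{dimension} follows by expanding $P_1=\prod_{\nu=0}^{n-1}(1-x-y-\nu xy)$ in powers of $1-x-y$.

\begin{rmk}\label{sharp}
By Remark \ref{recover}, for $p\ge2$ the representation $\bV_{p-2}$ occurs in $G^{p,p-1}(n)$ when $n\ge2p-1$, and in $G^{p,p}(n)$ when $n\ge2p+1$. Both parts of Theorem \ref{main2} are therefore sharp. In weight $w(i)$, the formula of Theorem \ref{main1} computes only $M^{p,q}$ and misses these constituents. So it fails in that weight whenever $n>i\ge3$.

It also fails on the line $r=2s-2$. Take $(r,s)=(2k+2,k+2)$, $i=r$ and $n\ge2k+3$. Then $(p,q)=(k,k+2)$, and the Hodge component is $M^{p,q}$. In \eqref{euler} the term $e=1$ has nonzero dimension, while the later terms vanish.
\end{rmk}

\section{Totaro's complex and free Lie algebras}\label{totaro}

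\subsection{Totaro's complex}
Choose a basis $x,y$ of $H$ of Hodge types $(1,0)$ and $(0,1)$. Let $A(n)$ be the graded-commutative algebra with generators $x_i,y_i$ of bidegree $(1,0)$ and $g_{ij}=g_{ji}$ of bidegree $(0,1)$, for $1\le i\ne j\le n$. The relations are
\[
x_iy_i=0,\qquad g_{ij}x_i=g_{ij}x_j,\qquad g_{ij}y_i=g_{ij}y_j,\qquad g_{ij}g_{jk}+g_{jk}g_{ki}+g_{ki}g_{ij}=0 .
\]
The differential is given by $dx_i=dy_i=0$ and $dg_{ij}=y_ix_j-x_iy_j$. By Totaro \cite{To}, in the form needed for $X$ in \cite[Section 3]{CH}, we have
\[
G^{p,q}(n)\simeq H^{p,q}(A(n),d).
\]
Here the superscript is the bidegree. The isomorphism respects the action of $S_n$ and the Hodge types, with $g_{ij}$ of type $(1,1)$.

Totaro's description also includes the additive decomposition
\begin{equation}\label{blocks}
A(n)=\bigoplus_{\pi}\ \bigotimes_{S\in\pi}\big(H^\bullet(X)\ot\mathcal T(S)\big).
\end{equation}
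The sum is over the set partitions of $\{1,\dots,n\}$. The space $\mathcal T(S)$ is spanned by the monomials in the $g_{ij}$ that form a spanning tree of the block $S$, and has dimension $(|S|-1)!$.

The group $\GL(H)$ acts on the complex $A(n)$, scaling each $g_{ij}$ by the determinant. By \eqref{blocks}, $A^{p,q}(n)$ is a sum of copies of $H^{\ot p}\ot\det^q$. This justifies the description of the constituents of $G^{p,q}(n)$ in the introduction.

\begin{lem}\label{free}
As an $A(n-1)$-module, $A(n)$ is free with basis $1,x_n,y_n,g_{1n},\dots,g_{n-1,n}$.
\end{lem}

\begin{proof}
The relations show that these $n+2$ elements generate. By \eqref{blocks}, we have $\dim A(n)=\sum_N\genfrac{[}{]}{0pt}{}{n}{N}3^N=3\cdot4\cdots(n+2)$, so they are a basis.
\end{proof}

\subsection{The commutator equation}
Let $V$ be a finite-dimensional super vector space, and let $L=\bigoplus_{\nu\ge1}L_\nu$ be the free Lie superalgebra on $V$. We write $L^*$ for the graded dual and $\Pi$ for change of parity. Symmetric algebras are taken in the super sense. Put
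\[
K(V):=\Sym(L^*\oplus L^*\oplus\Pi L^*).
\]
The three sets of generators are the coordinates of tautological elements $a,b,c$ of the completed tensor product $L\,\hat\ot\,K(V)$, with $a,b$ even and $c$ odd. Define a differential by
\[
da=db=0,\qquad dc=[a,b].
\]
Thus $K(V)$ is the Koszul complex of the equation $[a,b]=0$. For a monomial, let $n$ be its degree in $V^*$, let $p$ be its number of $a$- and $b$-factors, and let $j$ be its number of $c$-factors. Put $q=n-p-j$. The group $\SL(H)$ acts on the pair $(a,b)$ as it does on $(x,y)$.

\begin{prop}[cf.\ {\cite[Section 2]{Ge2}}]\label{lie}
There is an $\SL(H)$-equivariant isomorphism of complexes
\[
\bigoplus_{n\ge0}\big(A(n)\ot(\Pi V^*)^{\ot n}\big)_{S_n}\simeq K(V),
\]
natural in $V$ and preserving $n$, $p$ and $q$.
\end{prop}

\begin{proof}
We recall the identification. Trees modulo the three-term relation, with the cobracket given by cutting an edge, form the cofree Lie coalgebra \cite{SW}. Thus $\bigoplus_n(\mathcal T(n)\ot(\Pi V^*)^{\ot n})_{S_n}\simeq\Pi L^*$. By \eqref{blocks}, the left side is then the free supercommutative algebra on $H^\bullet(X)\ot\Pi L^*$. Blocks labelled $x$, $y$ and $1$ give the coordinates of $a$, $b$ and $c$.

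The differential kills a block labelled $x$ or $y$, because $H^2(X)=0$. On a block labelled $1$, it cuts one edge in all possible ways and labels the two pieces by $y\ot x-x\ot y$. Up to normalization of the coordinates, this is $dc=[a,b]$.
\end{proof}

Fix a homogeneous basis of $V$ and one of its elements $v$. Let $I\subset L$ be the span of the Lie monomials that involve some other basis element. Then $L=\bC v\oplus I$ if $v$ is even, and $L=\bC v\oplus\bC[v,v]\oplus I$ if $v$ is odd.

\begin{lem}\label{central}
The map $\ad_v$ is injective on $I$.
\end{lem}

\begin{proof}
Expand a nonzero homogeneous $f\in I$ in the tensor algebra, and let $\nu$ be the largest number of initial letters $v$ in any of its words. Then $vf$ contains a word beginning with $v^{\nu+1}$. No word of $f$ is a power of $v$, so $fv$ contains no such word.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{proof2}

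\subsection{Setup and goal}
We prove part (1) by computing highest weight vectors as sheaf cohomology on a projective space. Part (2) will follow by induction on $n$.

Fix $n$, and take $V$ to be purely even of dimension $n+2$. By Proposition \ref{lie} and Schur--Weyl duality, $\bV_k$ occurs in $G^{p,q}(n)$ if and only if it occurs in the corresponding cohomology group of $K(V)$. Let $\bP$ be the space of lines in $V$. Let $\cE_\nu\subset L_\nu^*\ot\cO_\bP$ be the homogeneous subbundle whose fibre at $\bC v$ is $(L_\nu/[v,L_{\nu-1}])^*$.

Recall that a sheaf $\cF$ on $\bP$ is $\omega$-regular if $H^e(\cF(\omega-e))=0$ for all $e\ge1$. It is then $\omega'$-regular for all $\omega'\ge\omega$. A tensor product of an $\omega$-regular and an $\omega'$-regular vector bundle is $(\omega+\omega')$-regular \cite[Proposition 1.8.9]{La}.

\begin{lem}\label{regular}
The bundle $\cE_\nu$ is $(\nu-1)$-regular.
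\end{lem}

\begin{proof}
The bundle $\cE_1$ is trivial, so let $\nu\ge2$. The homogeneous bundle $L_\nu^*\ot\cO$, and hence $\cE_\nu$, has a filtration with quotients
\[
S_\lambda(\Omega^1(1))\ot\cO(\nu-|\lambda|),\qquad|\lambda|\le\nu,
\]
where $S_\lambda$ is a Schur functor. If $|\lambda|=\nu$, then $S_\lambda$ occurs in the $\nu$-th free Lie functor. That functor vanishes on a one-dimensional space, so $\lambda\ne(\nu)$. Hence $\lambda_1\le\nu-1$ in all cases.

Now $S_\lambda(\Omega^1(1))$ is a direct summand of a tensor product of $\lambda_1$ bundles of the form $\Omega^i(i)$, one for each column of $\lambda$. Each of these is $1$-regular by Bott's formula. So every quotient in the filtration is $(\nu-1)$-regular.
\end{proof}

\subsection{Proof of part (1)}
Let $p=k+2e$ with $e\ge1$ and $k\ge q\ge0$. We must show that $\bV_k$ does not occur in $G^{p,q}(n)$. We may assume $j=n-p-q\ge0$. Put $h=e+j$.

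Write $\#a,\#b,\#c$ for the numbers of factors of each kind in a monomial. Let $K(k,h)\subset K(V)$ be the subcomplex spanned by the monomials of degree $n$ with
\[
\#a-\#b=k,\qquad \#b+\#c=h .
\]
The raising operator of $\mathfrak{sl}(H)$ is the derivation $\partial$ with $\partial b=a$ and $\partial a=\partial c=0$. Since $k\ge0$, the chain map $\partial:K(k,h)\to K(k+2,h-1)$ is surjective, and its kernel consists of the highest weight vectors of weight $k$. This kernel is thus quasi-isomorphic to the shifted mapping cone $C^\bullet$ of $\partial$, where
\[
C^i=\big(\Sym^{k+i}L^*\ot B^i\big)_n,\qquad
B^i=\Big(\Sym^iL^*\ot{\textstyle\bigwedge^{h-i}}L^*\Big)\oplus\Big(\Sym^{i-2}L^*\ot{\textstyle\bigwedge^{h-i+1}}L^*\Big).
\]
The factor $\Sym^{k+i}L^*$ records the $a$-variables, and a subscript denotes degree in $V^*$. Our goal is to show that $H^e(C^\bullet)=0$.

Filter $C^\bullet$ by the number $f$ of $a$-factors lying in $L^*_{\ge2}$. On the associated graded complex, $a$ is replaced by its component $a_1\in V$ in the formulas for $d$ and $\partial$. The resulting differential is linear in $a_1$. It therefore defines complexes of vector bundles $\cB_\omega^\bullet$ on $\bP$, with
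\[
\cB^i_\omega=(B^i)_{\omega+h-i}\ot\cO(i).
\]
The associated graded complex is a direct sum of complexes
\[
(\Sym^fL^*_{\ge2})_{n'}\ot\Gamma\big(\bP,\cB_\omega^\bullet(k-f)\big),\qquad n=n'+k-f+\omega+h .
\]
Here $n'\ge2f$. Since also $n=p+q+j=k+e+q+h$, we get $f+\omega\le q+e\le k+e$. That is,
\begin{equation}\label{twist}
k-f\ge\omega-e .
\end{equation}

We next compute the cohomology of the fibre of $\bigoplus_\omega\cB_\omega^\bullet$ at $\bC v$. There, $d$ is the Koszul differential of the linear map $\ad_v^*:L^*\to L^*$. The kernel of this map is the fibre $\cE_v$ of $\bigoplus_\nu\cE_\nu$. By Lemma \ref{central}, its cokernel is the line spanned by the coordinate $\gamma$ of $b$ along $v$. So the cohomology of $d$ is $\bigwedge\cE_v\ot\bC[\gamma]$, and $\partial$ acts on it as differentiation in $\gamma$. The cone therefore has cohomology $\bigwedge^h\cE_v$, concentrated in degree $0$.

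It follows that $\cB_\omega^\bullet$ is a resolution of a vector bundle $\cF_\omega$. This bundle is a direct sum of direct summands of bundles
\[
\cE_{\nu_1}\ot\cdots\ot\cE_{\nu_h},\qquad\textstyle\sum_i(\nu_i-1)=\omega .
\]
By Lemma \ref{regular}, $\cF_\omega$ is $\omega$-regular. Line bundles on $\bP$ have cohomology only in degrees $0$ and $n+1$, and $e\le n$. Hence
\[
H^e\big(\Gamma(\bP,\cB^\bullet_\omega(k-f))\big)\simeq H^e\big(\bP,\cF_\omega(k-f)\big),
\]
and this vanishes by \eqref{twist}. The filtration is finite, so $H^e(C^\bullet)=0$. \qed

\subsection{Proof of part (2)}
We induct on $n$. There is nothing to prove for $n\le1$, so let $n\ge2$ and $p\ge q+2$. Part (1) excludes $\bV_{p-2}$. Let $N\subset G^{p,q}(n)$ be the sum of the constituents $\bV_k$ with $k\le p-4$. We must show that $N=0$. We first prove that $N$ has no nonzero vector fixed by the transposition $\tau$ of $n':=n-1$ and $n$.

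Let $A'\subset A(n)$ be the sum of the two copies of $A(n-1)$ obtained by omitting the index $n$ or the index $n'$. By Lemma \ref{free}, they intersect in $A(n-2)$. This gives an exact sequence
\[
G^{p,q}(n-1)^{\oplus2}\to H^{p,q}(A')\to G^{p+2,q-1}(n-2).
\]
By induction, only $\bV_p$ and $\bV_{p+2}$ can occur in $H^{p,q}(A')$.

Now consider $Q=A(n)/A'$. Applying Lemma \ref{free} twice shows that $Q$ is a free $A(n-2)$-module. A basis consists of $g_{n'n}$ and the products $\zeta\zeta'$ with
\[
\zeta\in\{x_{n'},y_{n'}\}\cup\{g_{sn'}:s\le n-2\},\qquad
\zeta'\in\{x_n,y_n\}\cup\{g_{sn}:s\le n-2\}\cup\{g_{n'n}\}.
\]
Let $\bar Q=\bC\ot_{A(n-2)}Q$. It lives in bidegrees $(0,1)$, $(2,0)$, $(1,1)$ and $(0,2)$. In bidegree $(0,1)$ it is spanned by $g_{n'n}$. In bidegree $(2,0)$ its $\tau$-invariants are spanned by
\[
y_{n'}x_n-x_{n'}y_n=dg_{n'n}.
\]
Therefore $H(\bar Q)^\tau$ is concentrated in bidegrees $(1,1)$ and $(0,2)$. There it is a sum of copies of $\bV_1$ and of $\bV_0$, respectively.

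The differential of $A(n-2)$ preserves the weight, which is $p'+2q'$ in bidegree $(p',q')$. So the submodules $A(n-2)_{\text{weight}\ge\nu}\cdot Q$ form a finite filtration of $Q$ by subcomplexes, stable under $\tau$ and $\SL(H)$. By freeness, the associated graded complex is the tensor product of complexes $A(n-2)\ot\bar Q$. Every constituent of $H^{p,q}(Q)^\tau$ thus occurs in
\[
G^{p-1,q-1}(n-2)\ot\bV_1\qquad\text{or}\qquad G^{p,q-2}(n-2).
\]
The induction hypothesis applies to both groups, so such a constituent is $\bV_p$ or $\bV_{p-2}$. Together with the result for $A'$, this gives $N^\tau=0$.

All transpositions are conjugate, so $S_n$ acts on $N$ by the sign character. To find the sign-isotypic part of $A(n)$, apply Proposition \ref{lie} with $V$ even and one-dimensional. Then $L=V$, so $K(V)$ is the tensor product of $\Sym H$ with an exterior algebra on one generator. Its part of degree $p$ contains only $\bV_p$. Hence $N=0$. \qed

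\section{Proof of Theorem \ref{main3}}\label{proof3}

\subsection{Setup and goal}
We now take $V$ to be purely odd, with basis $v,w_1,\dots,w_l$. Let $K^{(l)}$ be the part of $K(V)$ of degree one in each $w_i$, and grade it by the degree $m$ in $v$. By Proposition \ref{lie}, its part of degree $m$ is $A(m+l)^{S_m}$, with cohomology $\bigoplus_{p,q} G^{p,q}(F(X,m+l)/S_m)$.

Write $v^2=\frac12[v,v]$, so that $\ad_{v^2}=\ad_v^2$. Denote the coordinates along $v$ and $v^2$ by
\[
\theta_1,\alpha\ \text{ for } a,\qquad\theta_2,\beta\ \text{ for } b,\qquad\kappa,g\ \text{ for } c.
\]
Here $\alpha,\beta,\kappa$ are even and $\theta_1,\theta_2,g$ are odd. Then $K^{(l)}$ is a complex of free modules over $P=\bC[\alpha,\beta]=\Sym H$. We will compute its cohomology after inverting $\alpha$, and then show that nothing is lost in the stated range.

Put $W=\langle w_1,\dots,w_l\rangle$. Choose a $\GL(W)$-stable graded complement $T_+$ to $[v,I]$ in $I$, and put $T=\bC v\oplus T_+$. By Lemma \ref{central}, $\ad_v$ is injective on $T$, and
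\begin{equation}\label{split}
I=T_+\oplus[v,I],\qquad L=T\oplus[v,T]\oplus[v^2,I].
\end{equation}

\subsection{Inverting $\alpha$}
Let $D$ be the even derivation of $\Sym(T^*\oplus T^*)$ that kills the first copy of $T^*$ and maps the second copy identically onto the first.

\begin{lem}\label{generic}
There is a $\GL(W)$-equivariant isomorphism of $P$-modules
\[
H(K(V))[\alpha^{-1}]\simeq P[\alpha^{-1}]\ot\Sym(\Pi I^*)\ot\Sym(\Pi T^*)\ot\big(\ker D\oplus\theta\coker D\big),
\]
where $\theta$ is an odd variable. The gradings are as follows, for a generator dual to an element of $I$ or $T$ of degree $\nu$ in $v$.
\[
\begin{array}{c|ccccccc}
 &\Pi I^*&\Pi T^*&\text{first }T^*&\text{second }T^*&\theta&\alpha&\beta\\ \hline
p&0&0&1&0&1&1&1\\
j&0&1&0&1&0&0&0\\
m&\nu-1&\nu&\nu&\nu+1&1&2&2\\
\SL(H)\text{-weight}&0&0&1&0&-1&1&-1
\end{array}
\]
\end{lem}

\begin{proof}
We change coordinates three times in $K(V)[\alpha^{-1}]$. All Lie elements below have coefficients in this ring.

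\emph{Step 1.} For an odd element $\eta$ of $I$, let $\phi_\eta$ be the automorphism of $L$ with $v\mapsto v+\eta$ and $w_i\mapsto w_i$. We claim that there are a unique $\eta$ and a unique even element $\tau=v\theta_1+\tau_+$ of $T$ with
\[
a=\phi_\eta(a_0),\qquad a_0:=v^2\alpha+\tau .
\]
Indeed, the $I$-component of $\phi_\eta(a_0)$ is $[v,\eta]\alpha+\eta\theta_1+\tau_+$, plus terms in which the components of $\eta$ and $\tau_+$ have strictly smaller $W$-degree. By \eqref{split} and Lemma \ref{central}, the linear map $(\eta,\tau_+)\mapsto[v,\eta]\alpha+\tau_+$ is invertible. It remains so after adding $\eta\theta_1$, since $\theta_1^2=0$. Induction on the $W$-degree now expresses each coordinate of $\eta$ and $\tau_+$ as a polynomial in $\alpha^{-1}$ and the coordinates of $a$.

We take $\alpha,\eta,\tau$ as new coordinates, and replace $b,c$ by $\phi_\eta^{-1}(b),\phi_\eta^{-1}(c)$. This does not change $\beta$. As $d\eta=0$, the differential becomes $dc=[a_0,b]$.

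\emph{Step 2.} Write $b=a_0\beta/\alpha+v\theta+b_+$, with $b_+$ in $I$. We have $[a_0,a_0]=0$ because $a_0$ is even, and $[v^2,v]=0$. Hence
\[
dc=[a_0,b_+]+[\tau,v\theta].
\]

\emph{Step 3.} The map
\[
I\oplus T\oplus[v,T]\to L,\qquad(c_1,c_2,c_3)\mapsto[a_0,c_1]+c_2+c_3
\]
is invertible. For $\tau=0$ this follows from \eqref{split} and Lemma \ref{central}. The terms involving $\tau$ either contain $\theta_1$ or raise the $W$-degree, so they can be handled as in Step 1. Write $c=[a_0,c_1]+c_2+c_3$. Since $[\tau,v\theta]$ lies in $[v,T]$, we obtain
\[
dc_1=b_+,\qquad dc_2=0,\qquad dc_3=[\tau,v\theta].
\]

The coordinates of $c_1$ and $b_+$ generate a tensor factor with cohomology $\bC$. The coordinates of $\eta$ and $c_2$ give the factors $\Sym(\Pi I^*)$ and $\Sym(\Pi T^*)$. The coordinates of $\tau$ and $c_3$ are two copies of $T^*$, because $\ad_v:T\to[v,T]$ is an odd isomorphism. After adjusting signs, the differential on $\bC[\theta]\ot\Sym(T^*\oplus T^*)$ is $\theta D$. Its cohomology is $\ker D\oplus\theta\coker D$. All three changes of coordinates are $\GL(W)$-equivariant and homogeneous for the gradings in the table.
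\end{proof}

\begin{lem}\label{series}
Consider the parts of
\[
\Sym(\Pi I^*)\ot\Sym(\Pi T^*)\ot\ker D\qquad\text{and}\qquad\Sym(\Pi I^*)\ot\Sym(\Pi T^*)\ot\theta\coker D
\]
that are multilinear in $w_1,\dots,w_l$. Count a basis element by $z^{m-2p}t^ju^l/l!$, and sum over $l$. The resulting series are $R_+$ and $R_-$.
\end{lem}

\begin{proof}
For $l\ge1$, the part of $I$ that is multilinear in the $w_i$ and has degree $\nu$ in $v$ has dimension $(\nu+l-1)!/\nu!$. Indeed, the left-normed brackets beginning with $w_l$ form a basis. So $I$ has series $\Lambda$ when $z$ marks the degree in $v$, and $T_+$ has series $(1-z)\Lambda$.

By the exponential formula and the table, the first two factors have series $\Phi$. The denominator $1-tz$ comes from the even generator dual to $v$. Likewise, $\Sym(T^*\oplus T^*)$ has series $\sum_\nu\Psi_\nu\xi^\nu$, if we mark the two copies by $\xi$ and $\xi^{-1}$.

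The operator $D$ is the raising operator of the $\mathfrak{sl}_2$ acting on the two copies, and it multiplies markings by $\xi^2(tz^3)^{-1}$. Its kernel consists of the highest weight vectors. Those of weight $\nu\ge0$ have series $\Psi_\nu-tz^3\Psi_{\nu+2}$. Its cokernel is spanned by the corresponding lowest weight vectors, whose series has an extra factor $(tz^3)^\nu$. Finally, $\theta$ contributes $z^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}\label{last}
Let $H_j$ be the cohomology of $K^{(l)}$ in the term with $j$ factors $c$. It is an $\SL(H)$-equivariant $P$-module, graded by $p$. Let $\widetilde H_j$ be the associated sheaf on $\bP^1=\operatorname{Proj}P$.

Multiplication by $P$ preserves $m-2p$, so $\widetilde H_j$ splits according to this quantity. By Lemmas \ref{generic} and \ref{series} and equivariance, each summand is a homogeneous vector bundle of finite rank. The fibre at $\beta=0$ of its $p$-th twist has the $\SL(H)$-weights $p$ and $p-2$. Their multiplicities are $r_+$ and $r_-$, since $j=m+l-p-q$.

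The fibre of $\cO(k)$ at this point is spanned by $\alpha^k$ and has weight $k$. So the twisted bundle is filtered by $r_+$ copies of $\cO(p)$ and $r_-$ copies of $\cO(p-2)$. For $p\ge1$, its space of sections is therefore $\bV_p^{\oplus r_+}\oplus\bV_{p-2}^{\oplus r_-}$, and
\begin{equation}\label{h1}
H^1(\bP^1,\widetilde H_j(p))=0\qquad(p\ge1).
\end{equation}

It remains to show that $(H_j)_p\to H^0(\bP^1,\widetilde H_j(p))$ is bijective. Its kernel and cokernel are the local cohomology groups $H^0_\fm(H_j)_p$ and $H^1_\fm(H_j)_p$, where $\fm=(\alpha,\beta)$.

The variable $\kappa$ is closed, has $p=0$, and does not occur in the differential. So $K^{(l)}=\bC[\kappa]\ot\bar K$ for a subcomplex $\bar K$, and it suffices to prove the vanishing for $\bar K$. From now on $H_j$ denotes the cohomology of $\bar K$, which is a direct summand of the previous one and so also satisfies \eqref{h1}.

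If $l=0$, then $\bar K=P\ot\bigwedge(\theta_1,\theta_2,g)$, and $dg$ is a nonzero multiple of $\theta_1\theta_2$. The cohomology is free over $P$, so both local cohomology groups vanish in all degrees. We also see that its part with $p=0$ is spanned by $1$, as claimed in Remark \ref{recover}.

Now let $l$ be arbitrary and $p\ge l+4$. The free $P$-module $\bar K_j$ has a basis of monomials in the odd variables $\theta_1,\theta_2,g$ and at most $l$ coordinates along $I$. Such a monomial has $p$-degree at most $\min(l+2,\,l+3-j)$. We have $H^0_\fm(P)=H^1_\fm(P)=0$, and $H^2_\fm(P)$ lives in degrees at most $-2$. Therefore
\begin{equation}\label{h2}
H^2_\fm(\bar K_j)_{p'}=0\qquad\text{if } p'>\min(l,\,l+1-j).
\end{equation}
Let $Z_j$ and $B_j$ be the cycles and boundaries in $\bar K_j$. There are exact sequences
\[
0\to B_j\to Z_j\to H_j\to0,\qquad0\to Z_{j+1}\to\bar K_{j+1}\xrightarrow{\,d\,}B_j\to0,
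\]
in which $d$ raises $p$ by $2$. Cycles and boundaries are torsion-free, and the second sequence shows that $H^1_\fm(Z_j)=0$ for all $j$.

It follows that $H^1_\fm(H_j)_p$ embeds in $H^2_\fm(B_j)_p$. This is a quotient of $H^2_\fm(\bar K_{j+1})_{p-2}$, which vanishes by \eqref{h2}.

Similarly, we have embeddings
\[
H^0_\fm(H_j)_p\hookrightarrow H^1_\fm(B_j)_p\hookrightarrow H^2_\fm(Z_{j+1})_{p-2},
\]
and an exact sequence
\[
H^2_\fm(\bar K_{j+2})_{p-4}\to H^2_\fm(Z_{j+1})_{p-2}\to H^2_\fm(H_{j+1})_{p-2}.
\]
The left term vanishes by \eqref{h2}, since $p-4\ge l>l+1-(j+2)$. The right term is $H^1(\bP^1,\widetilde H_{j+1}(p-2))$, which vanishes by \eqref{h1}. Thus $H^0_\fm(H_j)_p=0$, and the theorem follows. \qed

\end{document}
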